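\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\kbar}{{\overline{k}}}
\newcommand{\Kbar}{{\overline{K}}}
\newcommand{\Xbar}{{\overline{X}}}
\newcommand{\Ybar}{{\overline{Y}}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calQ}{{\mathcal Q}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\calU}{{\mathcal U}}
\newcommand{\calW}{{\mathcal W}}
\newcommand{\et}{\textup{\'et}}
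\newcommand{\defi}[1]{\textsf{#1}}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}

\title[Insufficiency of the Brauer-Manin obstruction is dense in moduli]{Insufficiency of the Brauer-Manin obstruction on a Zariski dense set of Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Balestrieri, Berg, Manes, Park, and Viray proved that an Enriques surface over $\Q$ can have a nonempty Brauer-Manin set and no rational point. We show that such Enriques surfaces exist over every global field of characteristic different from $2$, and that over each such field they are Zariski dense in the ten-dimensional moduli of Enriques surfaces. Their Brauer groups are as small as possible.

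The K3 covers of our surfaces are quadric sections of Artin-Mumford double solids. The Artin-Mumford class obstructs rational points on the cover, but does not descend to the Enriques surface.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth, projective, geometrically integral variety over a global field $k$. One says that $X$ \defi{fails the Hasse principle} if it has an adelic point but no rational point. Such failures are usually studied through the inclusions
\[
X(k)\subset X(\A_k)^{\et,\Br}\subset X(\A_k)^{\Br}\subset X(\A_k).
\]
The \defi{Brauer-Manin set} $X(\A_k)^{\Br}$ is due to Manin~\cite{Manin}. The \defi{\'etale-Brauer set} $X(\A_k)^{\et,\Br}$ goes back to Skorobogatov~\cite{Sko99}, who found a bielliptic surface over $\Q$ with empty \'etale-Brauer set and nonempty Brauer-Manin set.

For Enriques surfaces, Harari and Skorobogatov~\cite{HS} showed that the two sets can differ. V\'arilly-Alvarado and Viray~\cite{VAV} then produced Enriques surfaces over $\Q$ with empty \'etale-Brauer set and no algebraic Brauer-Manin obstruction, and Balestrieri, Berg, Manes, Park, and Viray~\cite{BBMPV} proved that these surfaces have no transcendental obstruction either. To our knowledge these are the only known Enriques surfaces whose failure of the Hasse principle has been shown to escape the Brauer-Manin obstruction. They are special: they lie in a family with at most two moduli, and their K3 covers have geometric Picard number $15$.

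We show that the phenomenon requires neither special geometry nor a special ground field.

\begin{theorem}\label{thm:Main}
Let $k$ be a global field of characteristic different from $2$. The Enriques surfaces $X/k$ with
\[
X(\A_k)^{\et,\Br}=\emptyset\quad\textup{and}\quad X(\A_k)^{\Br}\neq\emptyset
\]
are Zariski dense in the moduli of Enriques surfaces.
\end{theorem}

Density has the following meaning. Let $\calH$ be the span of the $13$ monomials $u^iv^j$ with $0\le i,j\le 4$ and $i+j$ even. For general $\Psi\in\calH$, the double cover $w^2=\Psi(u,v)$ of $\PP^1\times\PP^1$ is a K3 surface, and its quotient $X_\Psi$ by $(u,v,w)\mapsto(-u,-v,-w)$ is an Enriques surface. A general Enriques surface over $\kbar$ has such a \defi{Horikawa model}~\cite[VIII.18]{BHPV}, \cite[\S3.3]{CDL}. The theorem asserts that the $\Psi\in\calH(\kbar)$ for which $X_\Psi$ is the base change of one of our surfaces are Zariski dense in $\calH$. For a number field, this gives a Zariski dense subset of the usual ten-dimensional moduli space.

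We now describe the surfaces. Give $\PP^3$ the coordinates $z=(s,t)$, where $s=(s_0,s_1)$ and $t=(t_0,t_1)$. A \defi{web} is a symmetric matrix
\[
M(z)=\begin{pmatrix}P(s)&N(t)\\ N(t)^T&Q(s)\end{pmatrix},
\]
where $P,Q,N$ are $2\times2$ matrices of linear forms. Webs form an affine space $\calW\cong\A^{20}$. Put $f=-\det P$, $g=-\det Q$, and $h=\det N$. Then
\[
\Delta:=\det M=f(s)g(s)-b(s,t)+h(t)^2
\]
for a form $b$ of bidegree $(2,2)$. Let $V\subset\PP(1,1,1,1,2)$ be the double solid $w^2=\Delta$, with the involution $\sigma(s,t,w)=(s,-t,-w)$. The lines on the quadrics $M(z)$ define a Brauer class $\alpha$ on the smooth locus of $V$, as in the work of Artin and Mumford~\cite{AM}.

Let $\calQ\cong\A^6$ be the space of quadratic forms $q=q_+(s)+q_-(t)$, and set
\[
Y_q:=V\cap\{q=0\},\qquad \pi\colon Y_q\to X_q:=Y_q/\sigma.
\]
For general $(M,q)$, the surface $Y_q$ is K3 and $X_q$ is Enriques. The twist of $\pi$ by $d\in k^\times$ is
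\begin{equation}\label{eq:twist}
Y_q^d:\quad q_+(s)+d\,q_-(t)=0,\qquad dw^2=f(s)g(s)-d\,b(s,t)+d^2h(t)^2.
\end{equation}

\begin{theorem}\label{thm:MainPrecise}
Let $k$ be a global field of characteristic different from $2$. There is a Zariski dense set of pairs $(M,q)\in(\calW\times\calQ)(k)$ for which $X_q$ is an Enriques surface with the following properties.
\begin{enumerate}
\item The twist $Y_q^d$ has an adelic point if and only if $d$ is a square.
\item Every $(y_v)\in Y_q(\A_k)$ satisfies $\sum_v\inv_v\alpha(y_v)=1/2$.
\item The group $\Br X_q$ is generated by the constant classes and the cyclic algebras $(Y_q/X_q,a)$ with $a\in k^\times$.
\end{enumerate}
In particular, $X_q(\A_k)^{\et,\Br}=\emptyset$ and $X_q(\A_k)^{\Br}\supset\pi(Y_q(\A_k))\neq\emptyset$.
\end{theorem}

The classes in (3) exist on every Enriques surface over $k$, so (3) says that the Brauer group is as small as it can be.

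\begin{remark}
We do not treat characteristic $2$. Nor do we decide whether the \'etale-Brauer obstruction accounts for all failures of the Hasse principle on Enriques surfaces over number fields, as Skorobogatov's conjecture on K3 surfaces~\cite{Sko09} predicts.
\end{remark}

\subsection*{Strategy and outline}
The last sentence of Theorem~\ref{thm:MainPrecise} follows from (1)--(3), since the algebras in (3) vanish on $Y_q$. Theorem~\ref{thm:Main} follows from Theorem~\ref{thm:MainPrecise} and Proposition~\ref{prop:Dominant}, which shows that the surfaces $X_q$ dominate the moduli.

In \S\ref{sec:Webs} we study $V$ and $\alpha$, and in \S\ref{sec:Geometry} the quadric sections of $V$. In \S\ref{sec:Brauer} we prove (3) for all $q$ in a Hilbert set. The key point is that the natural lift of $\alpha$ to $\HH^2(-,\mu_2)$ is not $\sigma$-invariant. In \S\ref{sec:Split} we construct a dense set of webs for which $\alpha$ vanishes at all points of $V$ over almost every completion. This makes $\alpha$ harmless at the bad places of $q$, over which we have no control. In \S\ref{sec:Proof} we prescribe $\alpha$ at the remaining places, and remove the nontrivial twists by replacing $q$ with $q_++\mu q_-$ for a suitable $\mu$.

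The overall plan, to leave one locally soluble twist and obstruct it by a class that does not come from $X$, is that of~\cite{Sko99, VAV}. Brauer classes of quadric surface bundles were used in the arithmetic of K3 surfaces in~\cite{HVV, HV}. Computing Brauer groups of fibers through Hilbert's irreducibility theorem goes back to Harari~\cite{Harari}. Density in moduli of failures of the Hasse principle was proved for quartic del Pezzo surfaces by Jahnel and Schindler~\cite{JS}; there the Brauer group explains the failure.

\subsection*{General notation}
Throughout, $k$ is a field of characteristic different from $2$, with algebraic closure $\kbar$ and absolute Galois group $G_k$. It is a global field in \S\S\ref{sec:Brauer}--\ref{sec:Proof}. We write $\Xbar=X_\kbar$, $\Br_0X$ for the image of $\Br k$, and $\Br_1X$ for the kernel of $\Br X\to\Br X_{k^{\rm sep}}$. The class of $\calO(1)$ is $H$.

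We use purity: on a smooth variety, a Brauer class of the function field which extends over every point of codimension $1$ extends everywhere~\cite{Ces}, \cite[\S3.7]{CTS}. For an Enriques surface $X$, the group $\Pic X_{k^{\rm sep}}=\Pic\Xbar$ is an extension of $\Num\Xbar\cong\Z^{10}$ by $\Z/2\Z$, and $\Br X_{k^{\rm sep}}$ injects into $\Br\Xbar\cong\Z/2\Z$; see~\cite[Ch.~1]{CDL} and~\cite[\S5.2]{CTS}.

\section{Brauer classes on double solids arising from webs}\label{sec:Webs}

We regard $M(z)$ as the quadratic form $x^TPx+2x^TNy+y^TQy$ in $x=(x_1,x_2)$ and $y=(y_1,y_2)$. Let $Z=\{\Delta=0\}\subset\PP^3$. The involution $\tau(s,t)=(s,-t)$ of $\PP^3$ fixes the lines $L_+=\{t=0\}$ and $L_-=\{s=0\}$.

\subsection{Regular webs}
Call $M$ \defi{regular} if, after linear changes of $x$, $y$, and $t$ over $\kbar$, we have $N=\diag(t_0,t_1)$, the six linear forms $P_{ij},Q_{ij}$ ($i\le j$) are pairwise independent, and the quartics $fg$ and
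\[
\Phi:=fQ_{12}^2-gP_{12}^2=P_{12}^2Q_{11}Q_{22}-Q_{12}^2P_{11}P_{22}
\]
are square-free. In this case no root of $\Phi$ is a root of an entry $P_{ij}$ or $Q_{ij}$, or of $fg$.

A general web is regular. Indeed, $N$ can be diagonalized when $h$ has distinct roots. The two terms on the right are coprime, and their ratio has a simple zero and so is separable. Hence $\Phi$ is square-free after a general rescaling of $Q_{11}$.

\begin{lemma}\label{lem:Regular}
Let $M$ be a regular web over $\kbar$.
\begin{enumerate}
\item The quadrics $M(z)$ have no common point.
\item Every $M(z)$ has rank at least $2$. The rank is $2$ at exactly ten points: the two roots of $h$ on $L_-$, and two points off $L_+\cup L_-$ above each root of $\Phi$.
\item For each $z$, every quadratic form on $\ker M(z)$ is the restriction of some $M(z')$.
\end{enumerate}
Consequently $Z$ has ordinary double points at these ten points and is smooth elsewhere.
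\end{lemma}

\begin{proof}
A common point satisfies $x_1y_1=x_2y_2=0$. If $y=0$ or $x=0$, then $f$ or $g$ has a double root. Otherwise $P_{22},Q_{11}$ or $P_{11},Q_{22}$ are dependent. This proves (1), and hence (3) at points of rank $3$.

On $L_-$ the rank of $M$ is twice that of $N$. At $s=0$, $t=(1,0)$, the forms restrict on the kernel to $P_{22}x_2^2+2t_1x_2y_2+Q_{22}y_2^2$, so (3) holds. The other root of $h$ is similar.

Off $L_-$, one of $f,g$ is nonzero, so the rank is at least $2$. Where $f\ne0$, the locus of rank $2$ is defined by the vanishing of the Schur complement of $P$:
\[
fQ_{11}+P_{22}t_0^2=fQ_{22}+P_{11}t_1^2=fQ_{12}-P_{12}t_0t_1=0.
\]
These equations imply $\Phi=0$, and so do the analogous equations where $g\neq0$. Near a root of $\Phi$ they are equivalent to
\[
\Phi=0,\qquad t_0^2=-fQ_{11}/P_{22},\qquad t_1=fQ_{12}/(P_{12}t_0),
\]
which define two reduced points. The tangent space to the rank $2$ locus at $M(z)$ consists of the forms vanishing on $\ker M(z)$, so reducedness gives (3).

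Finally, the leading term of $\Delta$ at $z$ is a nonzero multiple of $z'\mapsto\det(M(z')|_{\ker M(z)})$.
\end{proof}

\subsection{The class $\alpha$}
Let $M$ be regular, and let $V^\circ$ be the smooth locus of $V$. Set
\[
F=\{(z,\ell)\in\PP^3\times\Gr(2,4): M(z)|_\ell=0\}.
\]
This is the zero locus of a section of a rank $3$ bundle. Moving $\ell$ changes $M(z)|_\ell$ to first order by an arbitrary form vanishing on $\ell\cap\ker M(z)$. By Lemma~\ref{lem:Regular}(3), $F$ is therefore smooth of dimension $4$.

The Stein factorization of $F\to\PP^3$ is $F\to V\to\PP^3$, and the part $F^\circ$ above $V^\circ$ is a smooth conic bundle~\cite[\S3]{HVV}. The corresponding $\PGL_2$-torsor has a class $e\in\HH^2(V^\circ,\mu_2)$. We let $\alpha\in\Br V^\circ$ be the image of $e$.

Suppose that a point of $V^\circ$ over a field $L$ lies above $z$. Then $M(z)$ has rank $3$, or has rank $4$ and square determinant. So $\alpha$ vanishes at the point if $M(z)$ contains a hyperbolic plane over $L$, and is nonzero there if $M(z)$ is anisotropic over $L$.

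The next result is classical over $\mathbb C$; see~\cite{Cossec} and~\cite[\S6.3]{Beauville}. We check that the argument applies to our webs in every characteristic but $2$.

\begin{prop}\label{prop:BrV}
Over $\kbar$, we have $\Pic V^\circ=\Z H$, and $\Br V^\circ$ is generated by $\alpha$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:Regular}(1), the map $z\mapsto M(z)|_\ell$ has rank at least $2$ for every line $\ell$. Near a line where the rank is $2$, the variety $F$ is given in $\Gr(2,4)\times\PP^1$ by one equation $au+a'u'=0$. Smoothness of $F$ forces $da$ and $da'$ to be independent. So $F$ is the blow-up of $\Gr(2,4)$ along a smooth surface $\Sigma$.

A line lies in $\Sigma$ exactly when it contains two points conjugate with respect to all the $M(z)$, and such points are distinct by Lemma~\ref{lem:Regular}(1). Thus $\Sigma$ is the image of an intersection of four ample divisors in $\PP^3\times\PP^3$, and is connected. It follows that $\Pic F\cong\Z^2$ and $\Br F=0$. The same holds for $F^\circ$, whose complement has dimension $2$.

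The kernel of $\Br V^\circ\to\Br F^\circ$ is generated by $\alpha$, by Witt's theorem on the generic conic. The group $\Pic V^\circ$ injects into $\Pic F^\circ$ with infinite index, so it is cyclic. Finally, $H$ is primitive, because $H^2=4$ in the even Picard lattice of a smooth quadric section of $V$.
\end{proof}

\section{Geometry of $X_q$ and $Y_q$}\label{sec:Geometry}

Fix a regular web. The fixed points of $\sigma$ on $V$ lie above the roots of $fg$ on $L_+$ and the roots of $h$ on $L_-$. Let $\calQ^\circ\subset\calQ$ be the open set where $q$ is nondegenerate, $Y_q$ is smooth, and $Y_q$ avoids these points. For $q\in\calQ^\circ$, the surface $Y_q\subset V^\circ$ is K3, the branch curve $B=Z\cap\{q=0\}$ is smooth and connected, and $X_q$ is an Enriques surface. In the rest of this section we work over $\kbar$.

\subsection{Singular sections}

\begin{lemma}\label{lem:Nodal}
The set $\calQ^\circ$ is nonempty. For $q$ outside a closed subset of codimension at least $2$ in $\calQ$, the surface $Y_q$ is integral, its singularities are at most four ordinary double points, and its smooth locus has no connected \'etale double cover.
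\end{lemma}

\begin{proof}
The forms in $\calQ$ define a map $\psi\colon\PP^3\to\PP^5$ which embeds $\PP^3/\tau$ and is unramified off $L_\pm$. Every singularity of $Y_q$ arises in one of three ways.

(i) \emph{The quadric passes through a node of $Z$ or a point of $Z\cap L_+$.} This gives ten distinct hyperplanes in $\calQ$. Consider a general member of one of them. At a node off $L_\pm$, the tangent plane of the quadric is general. At the node $s=0$, $t=(1,0)$, it is $t_1=0$, and the tangent cone of $Z$ is $P_{22}Q_{22}=t_1^2$. At a point $(s^*,0)$ of $Z\cap L_+$, the restriction of $\Delta$ to the quadric has quadratic part $cq_-(t)-b(s^*,t)$ with $c\ne0$. In each case we get one or two ordinary double points on $Y_q$.

(ii) \emph{One of $q_\pm$ is degenerate.} This gives two irreducible quadrics in $\calQ$. For a general member, the vertex is a general point of $L_\pm$, and there are two ordinary double points above it.

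(iii) \emph{The quadric is tangent to $Z$ at a smooth point off $L_\pm$.} Then $q$ lies on the dual variety of $\psi(Z)$, which is irreducible because $Z$ is. The projection $Z\dashrightarrow L_+\times L_-$ is generically \'etale, since $\Delta(s,rt)=fg-r^2b+r^4h^2$ has nonzero derivative in $r$. So at a general $z\in Z$, the linear forms $\ell_+(s),\ell_-(t)$ vanishing at $z$ give local coordinates on $Z$. The form $\ell_+^2+\ell_-^2\in\calQ$ then has a nondegenerate critical point at $z$. By the Hessian criterion~\cite[XVII, \S3]{SGA7}, \cite{Kleiman}, the dual variety is a hypersurface, and its general point is a hyperplane tangent to $\psi(Z)$ at a single smooth point, with nondegenerate Hessian. This gives two ordinary double points on $Y_q$.

The hypersurface in (iii) can coincide with at most one of the others. So off a subset of codimension $2$ there are at most four singular points, all ordinary. Then $Y_q$ is normal and connected, and its minimal resolution is a K3 surface.

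A connected \'etale double cover of the smooth locus would give exceptional curves $E_1,\dots,E_r$, with $1\le r\le4$, whose sum is linearly equivalent to $2D$ for some $D$. Since $D^2=-r/2$ is even, $r=4$. Riemann-Roch then makes $D$ effective. This is impossible, as the reduced divisor $\sum E_i$ is the only member of its linear system.
\end{proof}

\subsection{Moduli}

\begin{prop}\label{prop:Dominant}
The Enriques surfaces attached to any Zariski dense subset of $(\calW\times\calQ)(\kbar)$ are Zariski dense in moduli.
\end{prop}

\begin{proof}
Linear changes of $s$ and $t$ carry any nondegenerate $q$ to $q^\flat=s_0s_1-t_0t_1$. Parametrizing this quadric by $s=(1,uv)$, $t=(u,v)$ identifies $X_{q^\flat}$ with $X_\Psi$, where $\Psi=\Delta(1,uv,u,v)$. A dominant map of irreducible varieties pulls dense sets back to dense sets. Applying this to the map $\calW\times\GL_2^2\to\calW\times\calQ$ given by $(M,\gamma)\mapsto(M\circ\gamma,q^\flat\circ\gamma)$, we see that it suffices to prove that $\det\colon\calW\to\calH$ is dominant.

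Choose a regular $M$ with $q^\flat\in\calQ^\circ$. On the quadric, consider the complex
\[
0\to\calO(-1)^{6}\to\calO^{16}\to\calO(1)^{10}\to\calO_B(4)\to0.
\]
Its first three terms consist of alternating, arbitrary, and symmetric $4\times4$ matrices. Its maps are $A\mapsto MA$, $C\mapsto CM+MC^T$, and $M'\mapsto\tr(\adj(M)M')$. Locally $M$ is congruent to a diagonal matrix with three unit entries, and in this form exactness is immediate.

Since $\HH^1(\calO)=\HH^2(\calO(-1))=0$, the last map is surjective on global sections. Also $\tr(\adj(M)M)=4\Delta$. Hence the differential of $\det$ at $M$ maps the symmetric matrices of linear forms onto $\HH^0(\calO(4))$.

Let $\kappa=\diag(1,1,-1,-1)$. The map $\det$ is equivariant for the involutions $M\mapsto\kappa M(\tau z)\kappa$ and $\tau$, whose fixed spaces are $\calW$ and $\calH$. Averaging shows that $\calW\to\calH$ has surjective differential at $M$.
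\end{proof}

\section{The Brauer group of $X_q$}\label{sec:Brauer}

Fix a regular web over the global field $k$. The groups $\Num\Xbar_q$ form a local system on $\calQ^\circ$ with finite monodromy group. Let $m$ be the $2$-part of the order of that group, and put $n=8m$. Let $\Gamma$ be the finite group through which $\pi_1(\calQ^\circ)$ acts on $\Num\Xbar_q$ and $\HH^2(\Ybar_q,\mu_n)$ together. Borrowing a term from~\cite{VAV}, we call $q\in\calQ^\circ(k)$ \defi{Galois general} if $G_k\to\Gamma$ is onto. Such $q$ are Zariski dense by Hilbert's irreducibility theorem. The goal of this section is the following.

\begin{theorem}\label{thm:Brauer}
If $q$ is Galois general, then $\Br X_q$ is generated by $\Br_0X_q$ and the algebras $(Y_q/X_q,a)$ with $a\in k^\times$.
\end{theorem}

We write $e_n$ for the image of $e$ in $\HH^2(-,\mu_n)$.

\subsection{Galois invariant classes}

\begin{lemma}\label{lem:Invariants}
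If $q$ is Galois general, then $\HH^2(\Ybar_q,\mu_n)^{G_k}$ is generated by $H$ and $e_n$, and $\HH^1(k,\Pic\Xbar_q)$ has no nonzero element of odd order.
\end{lemma}

\begin{proof}
Take a general line $\Lambda\subset\PP(\calQ)_\kbar$. It avoids the subset excluded in Lemma~\ref{lem:Nodal}, and the base curve of the corresponding pencil is integral by Bertini's theorem~\cite[Thm.~6.3]{Jou}. Let $K=\kbar(\Lambda)$, and let $Y_K\to X_K$ be the generic member. The base curve has class $2H$ on $Y_K$, so Proposition~\ref{prop:BrV} gives $\Pic Y_K=\Z H$.

Every prime divisor of $V_\kbar$ is either a member of the pencil or gives a prime divisor of $Y_K$. By purity and Proposition~\ref{prop:BrV}, a class in $\Br Y_K$ which is unramified along every member is therefore a multiple of $\alpha$.

If $\beta\in\Br Y_K$ has order a power of $2$, its residue along a member is an \'etale cyclic cover of the smooth locus of that member. This cover is trivial by Lemma~\ref{lem:Nodal}. Hence $\HH^2(Y_K,\mu_n)$ is generated by $H$ and $e_n$. It surjects onto $\HH^2(Y_\Kbar,\mu_n)^{G_K}$, since $K$ has cohomological dimension $1$. As $G_K$ acts through a subgroup of $\Gamma$, the first assertion follows.

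Next let $\beta\in\Br_1X_K=\HH^1(K,\Pic X_\Kbar)$ have odd order. Let $K'$ be the henselization of $K$ at a point of $\Lambda$. By the Picard-Lefschetz formula for ordinary double points in dimension $2$~\cite[XV]{SGA7}, the group $G_{K'}$ acts on $\HH^2(Y_\Kbar,\Q_2)$ through a group of order at most $2$. The same is then true of its action on $\Num X_\Kbar$. As $\Br K'=0$, the class $\beta$ dies over $K'$. So $\pi^*\beta$ is unramified along every member, and is a multiple of $\alpha$. Its order is odd, so it is zero, and corestriction gives $\beta=0$.

Write $\Num$ for the common lattice $\Num X_\Kbar\cong\Num\Xbar_q$. We have shown that $(\Num/\ell)^{G_K}=\Num^{G_K}/\ell$ for every odd prime $\ell$. Moreover $\Num^{G_K}$ has rank $1$, so it equals $\Num^\Gamma$. Thus $(\Num/\ell)^\Gamma=\Num^\Gamma/\ell$, which says that $\HH^1(k,\Num)[\ell]=0$.
\end{proof}

\subsection{The action of $\sigma$}

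\begin{lemma}\label{lem:Sigma}
For $q\in\calQ^\circ$, we have $\sigma^*e=e+H$ in $\HH^2(\Ybar_q,\mu_2)$.
\end{lemma}

\begin{proof}
Let $\iota$ be the involution $w\mapsto-w$. The automorphism $(z,\ell)\mapsto(\tau z,\kappa\ell)$ of $F$ induces a lift of $\tau$ to $V$ which preserves $e$. This lift fixes a point above a general point of $L_-$, because the line $x=0$ lies on $M(0,t)$ and is $\kappa$-stable. It is therefore $\sigma\iota$ and not $\sigma$. Hence $\sigma^*e=\iota^*e$.

Away from $w=0$, the form $M$ is nondegenerate, takes values in $\calO(1)$, and has discriminant trivialized by $w$. It defines a torsor under the group $\mathrm{GO}_4^+$ of proper similitudes. The actions on the two rulings and the multiplier give a central extension
\[
1\to\mu_2\to\mathrm{GO}_4^+\to\PGL_2\times\PGL_2\times\G_m\to1.
\]
The map $(A,A',c)\mapsto c\,A\otimes A'$ from $\SL_2\times\SL_2\times\G_m$ shows that this is the Baer sum of the standard $\mu_2$-extensions of the three factors. So $e+\iota^*e+H$ vanishes away from $w=0$. By the Gysin sequence it is a multiple of the class of the irreducible curve $w=0$. That class is $2H=0$.
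\end{proof}

\subsection{Proof of Theorem~\ref{thm:Brauer}}
Write $X=X_q$ and $Y=Y_q$. A class of odd order in $\Br X$ is algebraic, and hence constant by Lemma~\ref{lem:Invariants}.

Let $\beta\in\Br X$ have order a power of $2$. Then $2\beta\in\Br_1X$, and the $2$-primary part of $\HH^1(k,\Pic\Xbar)$ is killed by $2m$. So $4m\beta$ is constant. The group $2\Br k$ is divisible, so after subtracting a constant we may assume $n\beta=0$.

Lift $\beta$ to $\HH^2(X,\mu_n)$. By Lemma~\ref{lem:Invariants}, the image of the lift in $\HH^2(\Ybar,\mu_n)$ has the form $aH+a'e_n$. This image is $\sigma$-invariant, so $a'(n/2)H=0$ by Lemma~\ref{lem:Sigma}. The class $H$ is not divisible by $2$ in the even lattice $\Pic\Ybar$, since $H^2=4$. Therefore $a'$ is even and $a'e_n=0$. Because $\HH^1(\Ybar,\mu_n)=0$, the pullback of the lift to $Y$ differs from $aH$ by a class from $\HH^2(k,\mu_n)$. Thus $\pi^*\beta$ is constant, and we may assume $\pi^*\beta=0$.

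The group $(\Pic\Ybar)^{G_k}/n$ injects into $\HH^2(\Ybar,\mu_n)^{G_k}$, whose order is at most $2n<n^2$. So $\Pic Y=\Z H$, and $\HH^1(\langle\sigma\rangle,\Pic Y)=0$. By the Hochschild-Serre spectral sequence for $\pi$, the kernel of $\Br X\to\Br Y$ is the image of $\HH^2(\langle\sigma\rangle,k^\times)$. This image consists of the algebras $(Y/X,a)$. \qed

\section{Webs that are isotropic at almost every place}\label{sec:Split}

Call a regular web over $k$ \defi{split} if $h$ is irreducible over $k$, the four roots of $\Phi$ are $k$-rational, and $f$ takes square values at them. The roots of $\Phi$ are well defined by Lemma~\ref{lem:Regular}(2).

\begin{lemma}\label{lem:AlmostAll}
If $M$ is split, then $\alpha$ vanishes on $V^\circ(k_v)$ for all but finitely many places $v$.
\end{lemma}

\begin{proof}
Represent $z\in\PP^3(k_v)$ by a primitive integral vector, with reduction $\bar z=(\bar s,\bar t)$. Outside a fixed finite set of places, Lemma~\ref{lem:Regular}(2) leaves three cases. If $M(\bar z)$ has rank at least $3$, it contains a hyperbolic plane because the residue field is finite. If $\bar s=0$, it contains one because $N(\bar t)\ne0$. Otherwise $\bar s$ is the reduction of a root of $\Phi$, and $P(\bar s)$ is a hyperbolic plane. By Hensel's lemma, $M(z)$ always contains a hyperbolic plane.
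\end{proof}

\begin{prop}\label{prop:Split}
Split webs are Zariski dense in $\calW$.
\end{prop}

\begin{proof}
Let $\calS$ be the space of symmetric $2\times2$ matrices, with the quadratic form $D=-\det$ and the bilinear form satisfying $\langle R,R\rangle=D(R)$. Let $\calT$ be the irreducible variety of tuples $(P,Q,R,R')$, where $R,R'\in\calS$ and $D(R)=D(R')\neq0$. Put $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. A point of $\calT$ gives a web when we choose a basis of the plane
\[
\{N: RJN+NJR'=0\}.
\]

This construction commutes with the action of $\SL_2\times\SL_2$ on $x$ and $y$. Over $\kbar$, that group moves both $R$ and $R'$ to $\sqrt{D(R)}\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and the plane then consists of the diagonal matrices. So a general web arises in this way, and up to a scalar
\[
\Phi=f\lambda'^2-g\lambda^2,\qquad\textup{where }\lambda=\langle R,P\rangle,\quad\lambda'=\langle R',Q\rangle.
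\]
If $N$ has rank $1$, its image is an eigenline of $RJ$, and $(RJ)^2=D(R)$. Thus $h$ is irreducible when $D(R)$ is not a square. It suffices to prove the density of the set $\calT_0\subset\calT(k)$ where $D(R)$ is not a square and $f\lambda'^2-g\lambda^2$ has four rational roots at which $f$ is a square.

\emph{Step 1: three roots.} Take $\rho_j=(1,r_j)$ for $j=1,2,3$, with the $r_j^2$ distinct. Take two points $(a_1,a_2,a_3)$ and $(b_1,b_2,b_3)$ on the cone
\[
(r_2^2-r_3^2)u_1^2+(r_3^2-r_1^2)u_2^2+(r_1^2-r_2^2)u_3^2=0.
\]
The cone contains $(1,1,1)$, so these data form a $k$-rational variety of dimension $7$. They determine diagonal forms $f=f_0s_0^2+f_1s_1^2$ and $g=g_0s_0^2+g_1s_1^2$ with $f(\rho_j)=a_j^2$ and $g(\rho_j)=b_j^2$. For general data the ratios $b_j/a_j$ are distinct. There are then independent linear forms $\lambda,\lambda'$, unique up to a common scalar, with $a_j\lambda'(\rho_j)=b_j\lambda(\rho_j)$.

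Each $\rho_j$ is a root of $\Phi=f\lambda'^2-g\lambda^2$, which is nonzero because $f$ and $g$ are nondegenerate. So the triple $(f,g,[\lambda:\lambda'])$ determines the data up to finite ambiguity. Triples with $f,g$ diagonal also form a variety of dimension $7$, so the map from data to such triples is dominant. A general pair of binary forms is simultaneously diagonalizable over $\kbar$. After applying $\GL_2(k)$ to $s$, the triples coming from rational data are therefore dense among all triples.

\emph{Step 2: the fourth root.} For a general such triple, the fourth root $\rho_4$ of $\Phi$ is rational too. Modulo squares,
\[
\prod_{j=1}^4f(\rho_j)\equiv\Res(f,\Phi)=\Res(f,\lambda)^2\Res(f,g)\equiv(f_0g_1-f_1g_0)^2.
\]
Hence $f(\rho_4)$ is a square.

\emph{Step 3: lifting to $\calT$.} Since $f$ and $g$ represent nonzero squares, there are $P,Q$ over $k$ with $D(P)=f$ and $D(Q)=g$. Let $W\subset\calS\oplus\calS$ be the $3$-dimensional space of pairs $(R,R')$ for which $(\langle R,P\rangle,\langle R',Q\rangle)$ is a multiple of $(\lambda,\lambda')$. Decompose $R$ along the plane spanned by the $P(s)$ and its orthogonal line, and do likewise for $R'$. This gives coordinates on $W$ in which
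\[
D(R)=c\,\xi^2+f^\vee(\lambda)\,\zeta^2,\qquad D(R')=c'\xi'^2+g^\vee(\lambda')\,\zeta^2.
\]
Here $cc'\ne0$, and $f^\vee,g^\vee$ are the dual forms. For a general triple, $f^\vee(\lambda)$ and $g^\vee(\lambda')$ are distinct and nonzero. So the conic $D(R)=D(R')$ in $\PP(W)$ is smooth, and $D(R)$ has four simple zeros on it.

In the hyperbolic space $(\calS,D)\perp(\calS,-D)$, the subspace $W$ is the orthogonal complement of the three isotropic vectors $(P(\rho_j)/a_j,\,Q(\rho_j)/b_j)$. By Witt cancellation, $W$ is isometric to the negative of their span, and is therefore isotropic. So the conic is $\PP^1_k$. By Hilbert's irreducibility theorem it has infinitely many rational points where $D(R)$ is not a square. These give points of $\calT_0$.

By Witt's theorem, $f$ and $g$ determine $P$ and $Q$ up to $\SL_2(\kbar)^2$. The set $\calT_0$ is stable under $\SL_2(k)^2$ and under scaling $(R,R')$ by $k^\times$. So it is dense in the fiber of $\calT$ above each of a dense set of triples, and hence dense in $\calT$.
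\end{proof}

\begin{prop}\label{prop:Anisotropic}
There is a Zariski dense set of split webs $M$ for which there exist a finite place $v_0$ and a point $z_0\in L_+(k_{v_0})$ such that $M(z_0)$ is anisotropic with square determinant.
\end{prop}

\begin{proof}
Start with a split web. Let $v_0$ be a finite place of large norm, and let $\epsilon$ be a nonsquare in its residue field. The equations $\epsilon u^2=f(s)$, $\epsilon u'^2=g(s)$ define a smooth curve of genus $1$ over that field. By the Hasse-Weil bound it has a point with $uu'\ne0$. Lift its $s$-coordinate to $s^*$ over $k_{v_0}$. Then $P(s^*)$ and $Q(s^*)$ are unimodular and anisotropic. So $P(s^*)\perp cQ(s^*)$ is anisotropic with square determinant whenever $v_0(c)=1$.

Replacing $Q$ by $cQ$ with $c\in k^\times$ preserves splitness. Since infinitely many $c$ have $v_0(c)=1$, the original web lies in the closure of the webs so obtained.
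\end{proof}

\section{Proof of Theorem~\ref{thm:MainPrecise}}\label{sec:Proof}

Fix $M,v_0,z_0$ as in Proposition~\ref{prop:Anisotropic}, and a nonempty Zariski open set $\calQ'\subset\calQ^\circ$. It suffices to find a form in $\calQ'(k)$ satisfying (1)--(3).

Write $q_\mu=q_++\mu q_-$. The orbit $\{q_\mu:\mu\in\kbar^\times\}$ of a general $q$ avoids any given subset of codimension $2$. By Lemma~\ref{lem:Nodal}, we may shrink $\calQ'$ so that $Y_{q_\mu}$ is geometrically integral for all $q\in\calQ'$ and $\mu\in\kbar^\times$.

Let $\delta$ and $\delta_q$ be the discriminants of $h$ and $q_+$, and recall that $\delta$ is not a square. Choose a finite place $v_1\neq v_0$, of odd residue characteristic, at which $\delta$ is a square. Let $S$ be a finite set containing $v_0$, $v_1$, the archimedean places, and the exceptions in Lemma~\ref{lem:AlmostAll}.

\subsection{Local conditions}

\begin{lemma}\label{lem:Local}
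For each $v\in S$ there is a nonempty open set $\calU_v\subset\calQ'(k_v)$ such that the following hold for $q\in\calU_v$.
\begin{enumerate}
\item The set $Y_q(k_v)$ is nonempty. On it, $\inv_v\alpha$ is identically $1/2$ if $v=v_0$, and identically $0$ otherwise.
\item If $v=v_1$, then $\delta_q$ is not a square in $k_v$, and $Y_q^{\delta\delta_q}(k_v)=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
There is nothing to prove at a complex place. For finite $v$, let $\nu$ be the norm form of the unramified quadratic extension of $k_v$, and let $\varpi$ be a uniformizer. For real $v$, let $\nu$ be the sum of two squares, and let $\varpi=1$.

If $v\ne v_0$, choose $z_v=(0,t^*)$ with $h(t^*)\ne0$, and put $q^*=\nu(s)+\varpi\ell(t)^2$, where the nonzero linear form $\ell$ vanishes at $z_v$. If $v=v_0$, take $z_v=z_0$ and $q^*=\varpi\ell(s)^2+\nu(t)$ in the same way. In both cases $z_v$ is the only zero of $q^*$ in $\PP^3(k_v)$.

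By compactness, all $k_v$-zeros of a form $q$ near $q^*$ are near $z_v$. At such zeros $M(z)$ is isometric to $M(z_v)$. This form has nonzero square determinant; it is anisotropic if $v=v_0$, and hyperbolic otherwise. So every zero of $q$ lifts to $Y_q(k_v)$, and $\alpha$ has the stated value. Replacing $\ell^2$ by $\ell\ell'$, with $\ell'$ near $\ell$ and independent of it, gives a nondegenerate isotropic form near $q^*$. Such forms make up an open set, which meets $\calQ'(k_v)$. This proves (1).

At $v_1$, both $\delta_q$ and $\delta\delta_q$ lie in the square class of a nonsquare unit $\epsilon$ when $q$ is near $q^*$. The form $\nu(s)+\epsilon\varpi\ell(t)^2$ again has $z_v$ as its only zero. Near $z_v$, the right side of the second equation of~\eqref{eq:twist} with $d=\epsilon$ is a nonzero square. So $Y_q^\epsilon(k_v)=\emptyset$.
\end{proof}

Next choose a Galois general form $q^1\in\calQ'(k)$. By Chebotarev's theorem, there are finitely many places outside $S$, at which $Y_{q^1}$ has points, whose Frobenius elements meet every conjugacy class of $\Gamma$. Let $S_1$ be the union of $S$ with these places. For $v\in S_1\setminus S$, let $\calU_v\subset\calQ'(k_v)$ be a small neighborhood of $q^1$. A proper subgroup of $\Gamma$ cannot meet every conjugacy class. So, by Krasner's lemma, every rational form in $\prod_{v\in S_1}\calU_v$ is Galois general. It also gives a surface with points at all places of $S_1$.

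\begin{lemma}\label{lem:ELS}
There is a rational form $q\in\prod_{v\in S_1}\calU_v$ with $Y_q(\A_k)\ne\emptyset$.
\end{lemma}

\begin{proof}
By weak approximation and Bertini's theorem, there is a pencil $q'+cq''$ over $k$, with geometrically integral base curve, such that $q'\in\prod\calU_v$. The base curve has $k_v$-points for all $v$ outside a finite set $S_2\supset S_1$. The variety $V$ has the smooth points $(0,t,h(t))$, so $V(k_v)$ is Zariski dense for every $v$. Hence for $v\in S_2\setminus S_1$ there is $c_v\in k_v$ such that $q'+c_vq''$ lies in $\calQ^\circ$ and its surface has a $k_v$-point. Take $c\in k$ close to $0$ at $S_1$ and close to $c_v$ at $v\in S_2\setminus S_1$.
\end{proof}

\subsection{Removing the twists}
Fix $q$ as in Lemma~\ref{lem:ELS}. There is a finite set $S'\supset S_1$ such that, for $v\notin S'$:
\begin{itemize}
\item the coefficients of $M$ and $q$ are integral, and $2$, $\delta$, the discriminants of $q_\pm$, $\Res(q_+,fg)$, and $\Res(q_-,h)$ are units;
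\item $Y_{q_\mu}(k_v)\ne\emptyset$ for every unit $\mu$ of $k_v$.
\end{itemize}
The second condition comes from the Lang-Weil estimates and Hensel's lemma, applied to the family $Y_{q_\mu}$ over $\G_m$. All fibers of this family are geometrically integral.

\begin{lemma}\label{lem:Twists}
Let $v\notin S'$ and $\mu,d\in k_v^\times$.
\begin{enumerate}
\item If $\mu$ is a unit and $v(d)$ is odd, then $Y_{q_\mu}^d(k_v)=\emptyset$.
\item Suppose that $\mu$ is a square with $v(\mu)>0$, and that $\delta$ and $\delta_q$ are nonsquares in $k_v$. Then $Y_{q_\mu}^d(k_v)\neq\emptyset$ if and only if $d$ is a square.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $v(s)$ and $v(t)$ for the least valuation of a coordinate, and put $\Delta_d=fg-db+d^2h^2$. A point of $Y^d_{q_\mu}$ satisfies $q_+(s)=-d\mu q_-(t)$ and $dw^2=\Delta_d$.

(1) We may assume $v(d)=1$. If $v(s)\le v(t)$, scale so that $v(s)=0$. Then $q_+(s)$ is not a unit, so $f(s)g(s)$ is a unit, and $v(\Delta_d)=0$. If $v(s)>v(t)$, scale so that $v(t)=0$. Then $q_-(t)$ is not a unit, so $h(t)$ is a unit, and $v(\Delta_d)=2$. Both cases contradict $dw^2=\Delta_d$.

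(2) The reductions of $q_+$ and $h$ are anisotropic. So a $k_v$-point of the twisted quadric has $t\ne0$, and we scale so that $v(t)=0$. Then $h(t)$ is a unit, and
\[
2v(s)=v(q_+(s))\ge v(d)+v(\mu)>v(d).
\]
The terms $fg$ and $db$ therefore have larger valuation than $d^2h^2$, and $\Delta_d$ is a nonzero square. So the point lifts to $Y^d_{q_\mu}$ exactly when $d$ is a square. When $d$ is a square, the twisted quadric is equivalent to the unimodular quadric $q=0$, which has $k_v$-points.
\end{proof}

Choose a place $v_2\notin S'$ at which $q_-$ is isotropic. Let $\calD$ be the finite group of classes in $k^\times/k^{\times2}$ with even valuation outside $S'\cup\{v_2\}$. Let $d\in\calD\setminus\{1,\delta\delta_q\}$. None of $\delta$, $\delta_q$, $d$, $d\delta\delta_q$ is a square, so some quadratic character of $k^\times/k^{\times2}$ is nontrivial on each of $\delta,\delta_q,d$. By Chebotarev's theorem there is a place outside $S'\cup\{v_2\}$ at which all three are nonsquares. Choose one such place for each $d$, and call the resulting set $T$.

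\begin{lemma}\label{lem:Unit}
There are squares $\mu\in k^\times$ which are units at the finite places outside $T\cup\{v_2\}$, have positive valuation at every place of $T$, and are arbitrarily close to $1$ at the finite and real places of $S'$.
\end{lemma}

\begin{proof}
Let $U$ be the group of $(T\cup\{v_2\})$-units. Choose an even integer $r>0$ such that all $r$-th powers in $U$ are close to $1$ at the finite places of $S'$. By the unit theorem, the vectors $(\log|\mu|_v)_v$ of these powers form a lattice in the hyperplane $\sum x_v=0$. Here $v$ runs over $T$, $v_2$, and the archimedean places. Consider the vector with entries $-1$ on $T$, $\#T$ at $v_2$, and $0$ at the archimedean places. By Dirichlet's approximation theorem, there are lattice points arbitrarily close to arbitrarily large multiples of this vector. They give the required $\mu$.
\end{proof}

\subsection{Conclusion}
Take $\mu$ as in Lemma~\ref{lem:Unit}, so close to $1$ that $q_\mu\in\calU_v$ for $v\in S_1$ and $Y_{q_\mu}(k_v)\ne\emptyset$ for $v\in S'$. Then $q_\mu\in\calQ'(k)$ is Galois general, so (3) holds by Theorem~\ref{thm:Brauer}.

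The surface $Y_{q_\mu}$ has points at the places of $T$ by Lemma~\ref{lem:Twists}(2). At $v_2$ it has the points $(0,t,h(t))$ with $q_-(t)=0$. At all other places it has points by the choice of $S'$ and $\mu$. Now suppose that $Y^d_{q_\mu}(\A_k)\ne\emptyset$. By Lemma~\ref{lem:Twists}, the class $d$ lies in $\calD$ and is a square at every place of $T$. So $d\in\{1,\delta\delta_q\}$, and Lemma~\ref{lem:Local}(2) excludes $\delta\delta_q$. This proves (1).

Finally, $\alpha$ vanishes on $Y_{q_\mu}(k_v)$ for $v\notin S$ by Lemma~\ref{lem:AlmostAll}, and for $v\in S\setminus\{v_0\}$ by Lemma~\ref{lem:Local}(1). Its invariant at $v_0$ is always $1/2$. This proves (2). \qed

\end{document}
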